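\documentclass[twoside,centertags]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\V}{\mathscr V}
\newcommand{\W}{\mathscr W}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\unit}{\mathbf 1}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\h}{\operatorname{h}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\arr}{\operatorname{arr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\op}{\operatorname{op}}
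\newcommand{\Pres}{\operatorname{Pres}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\Gr}{{\textstyle\int}}

\begin{document}

\title[Rigidity of Dwyer--Kan homotopy theory]{Rigidity of the Dwyer--Kan homotopy theory of enriched categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the homotopy theory of small categories enriched in a nice symmetric monoidal model category is determined by its homotopy category, regarded as a category with no further structure. Any equivalence between this category and the homotopy category of another model category lifts, uniquely up to homotopy, to an equivalence of homotopy theories. This applies to simplicial categories, $(\infty,n)$-categories, DG-categories and spectral categories. We also show that the homotopy category of enriched categories determines the monoidal homotopy theory of the base, and we classify its autoequivalences.
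\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The homotopy theory of small categories enriched in a symmetric monoidal model category $\V$ was first set up one base at a time, by Bergner \cite{Ber} for simplicial sets and by Tabuada \cite{Tab05,Tab09} for chain complexes and symmetric spectra. General results are due to Lurie \cite{HTT}, Berger and Moerdijk \cite{BM}, and Muro \cite{Mur}. By \cite[Theorem 1.1]{Mur}, the category $\Cat(\V)$ of small $\V$-categories has a combinatorial model structure as soon as $\V$ is combinatorial and satisfies the monoid axiom. Its weak equivalences are the \emph{Dwyer--Kan equivalences}, or \emph{DK-equivalences}: the $\V$-functors which are weak equivalences on morphism objects and essentially surjective on the categories $\pi_0C$ of connected components. Moreover, suitable monoidal Quillen equivalences between bases induce Quillen equivalences between these model categories \cite[Theorem 1.4]{Mur}.

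In applications one often ends up working in the homotopy category $\Ho\Cat(\V)$. For chain complexes over a commutative ring $\Bbbk$ this is the category $\operatorname{Hqe}_\Bbbk$ of noncommutative algebraic geometry \cite{Toe07}. It is natural to ask how much has been lost on the way, and whether the base can still be seen.

Usually a lot is lost. Chain complexes over a field have the same homotopy category as graded vector spaces with the trivial model structure, and there are subtler examples where even the triangulated structures agree \cite{Schl,DS}. A homotopy theory is \emph{rigid} if it is determined by its homotopy category. The best known example is stable homotopy theory, by a theorem of Schwede \cite{Schw}, see also \cite{Roi,Pat}. The proofs of these results depend on calculations in stable homotopy groups, and they start from an equivalence of triangulated categories.

We show that $\Cat(\V)$ is rigid, whether or not $\V$ is. We say that a closed symmetric monoidal model category $\V$ is \emph{nice} if it is combinatorial and left proper, it satisfies the monoid axiom, the tensor unit and the sources of the generating (trivial) cofibrations are cofibrant, tensoring with a cofibrant object preserves weak equivalences, and $\Ho\V$ is not trivial. Simplicial sets, Rezk's $\Theta_n$-spaces \cite{Rez}, chain complexes, and modules over a commutative symmetric ring spectrum are examples. We write $\mathscr N_\infty$ for the $\infty$-category underlying a model category $\mathscr N$, and $\h\M$ for the homotopy category of an $\infty$-category $\M$.

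Our main result reads as follows.

\begin{thm}\label{main}
Let $\V$ be nice and let $\M$ be a locally small, complete and cocomplete $\infty$-category. Any equivalence of categories
$$F\colon\Ho\Cat(\V)\longrightarrow\h\M$$
is naturally isomorphic to $\h\Phi$ for some equivalence of $\infty$-categories $\Phi\colon\Cat(\V)_\infty\to\M$. Moreover, $\Phi$ is unique up to natural equivalence.
\end{thm}

Notice that $F$ is not asked to preserve any structure, and that $\M$ is not assumed to be presentable, or to have anything to do with enriched categories. The $\infty$-category underlying any model category satisfies the hypotheses \cite{BHH}, and combinatorial model categories with equivalent $\infty$-categories are Quillen equivalent, see \cite{Dug} and \cite[Remark A.3.7.7]{HTT}. Hence we obtain the following consequence.

\begin{cor}
Let $\V$ be nice. If $\mathscr N$ is a model category with $\Ho\mathscr N\simeq\Ho\Cat(\V)$, then $\mathscr N_\infty\simeq\Cat(\V)_\infty$. If $\mathscr N$ is combinatorial, it is connected to $\Cat(\V)$ by a zig-zag of Quillen equivalences.
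\end{cor}

Our second theorem is a converse to change of base. A monoidal equivalence $G\colon\V_\infty\to\W_\infty$, not necessarily symmetric, induces an equivalence $G_*$ between the homotopy theories of enriched categories. Let $\Dec(\W)$ be the set of decompositions $\W_\infty\simeq\mathcal W_1\times\mathcal W_2$ as a product of symmetric monoidal $\infty$-categories, where trivial factors are allowed. Each $\delta\in\Dec(\W)$ gives rise to an involution $\op_\delta$, which takes opposite categories over the second factor and does nothing over the first one.

\begin{thm}\label{base}
If $\V$ and $\W$ are nice, any equivalence $\Ho\Cat(\V)\to\Ho\Cat(\W)$ is isomorphic to $\op_\delta G_*$ for a unique $\delta\in\Dec(\W)$ and a unique homotopy class of monoidal equivalences $G\colon\V_\infty\to\W_\infty$. In particular, $\Ho\Cat(\V)\simeq\Ho\Cat(\W)$ if and only if $\V_\infty$ and $\W_\infty$ are equivalent as monoidal $\infty$-categories.
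\end{thm}

Thus the ordinary category $\Ho\Cat(\V)$ is a complete invariant of the monoidal homotopy theory of $\V$. The symmetry is not mentioned in the conclusion because it plays no role in the definition of $\Cat(\V)$. Here are the most important special cases.

\begin{cor}\label{cor1}
For $n\geq1$, the homotopy theory of $(\infty,n)$-categories is rigid. The autoequivalences of its homotopy category form, up to isomorphism, the group $(\mathbb Z/2)^n$ of dualities.
\end{cor}

\begin{cor}\label{cor2}
The homotopy theory of DG-categories over a non-zero commutative ring $\Bbbk$ is rigid, and the category $\operatorname{Hqe}_\Bbbk$ determines $\Bbbk$ up to isomorphism. If $\Bbbk$ is a field, the autoequivalences of $\operatorname{Hqe}_\Bbbk$ form, up to isomorphism, the group $\mathbb Z/2\times\operatorname{Aut}(\Bbbk)$.
\end{cor}

\begin{cor}\label{cor3}
The homotopy theory of spectral categories over a non-zero commutative ring spectrum $R$ is rigid. Two such ring spectra give equivalent homotopy categories if and only if they are equivalent as $E_2$-rings.
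\end{cor}

The closest earlier results start from much more structure than a homotopy category. To\"en \cite{Toe05} characterized the homotopy theory of $(\infty,1)$-categories by axioms on a model category and showed that its automorphism group is $\mathbb Z/2$. Barwick and Schommer-Pries \cite{BSP} did the same for the $\infty$-category of $(\infty,n)$-categories. Renaudin \cite{Ren} proved that a combinatorial model category is determined by its derivator, i.e.~by the homotopy categories of all its diagram categories, see also Arlin \cite{Arl}. As far as we know, Theorem \ref{main} is new for simplicial sets and for chain complexes.

The proof exploits the fact that factorizations through monomorphisms and epimorphisms of an $\infty$-category are automatically coherent. We show that full subcategories are monomorphisms, and localizations are epimorphisms, in \emph{any} model $\M$ of the homotopy category. On the other hand, any diagram of $\V$-categories indexed by a poset consists of localizations of full subcategories of a single $\V$-category, its Grothendieck construction. We can therefore move diagrams to $\M$. Every $\infty$-category is a localization of a poset, an idea which goes back to Barwick and Kan \cite{BK}, so this produces a comparison functor. It then remains to see that $\M$ has no more homotopies than it should. We do this by proving that the comparison functor preserves pull-backs.

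Sections \ref{recoll} and \ref{refl} take place in the standard model. Sections \ref{full}--\ref{pull} deal with an arbitrary one. The two theorems are proved in the last two sections. Throughout, $\V$ is nice, with tensor unit $\unit$ and initial object $\varnothing$. Niceness is stronger than the hypotheses of \cite[Theorem 1.1]{Mur}. We need it in order to apply Haugseng's rectification theorem \cite{Hau}.

\section{The homotopy category of enriched categories}\label{recoll}

In this section we fix notation and recall the facts that we need. We write
$$\K=\Cat(\V)_\infty,\qquad\HH=\h\K=\Ho\Cat(\V).$$
By \cite{Hau}, $\K$ is the $\infty$-category of complete $\V_\infty$-enriched $\infty$-categories of Gepner and Haugseng \cite{GH}. A morphism in an $\infty$-category is a \emph{monomorphism} (resp.~an \emph{epimorphism}) if postcomposition (resp.~precomposition) with it identifies each mapping space with a union of components of another one.

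Given cofibrant objects $M_1,\dots,M_n$ in $\V$, the \emph{linear} $\V$-category $\langle M_1,\dots,M_n\rangle$ has objects $0,\dots,n$. Its morphism object from $i$ to $j$ is $M_{i+1}\otimes\cdots\otimes M_j$ if $i<j$, $\unit$ if $i=j$, and $\varnothing$ if $i>j$. We write $\Sigma M=\langle M\rangle$ and $[n]=\langle\unit,\dots,\unit\rangle$, and we denote by $e\colon[1]\to[0]$ the projection. For a $\V$-category $C$ we set
$$\ob C=\HH([0],C),\qquad\arr C=\HH([1],C).$$
These are the sets of isomorphism classes of objects and of arrows of $\pi_0C$. The first three of the following facts can be found in \cite[\S\S4.3 and 5]{GH}.

\begin{enumerate}
\item[(K1)] The $\infty$-category $\K$ is presentable, and it is generated under colimits by $[0]$ and the $\Sigma M$. Its tensor product preserves colimits in each variable. For $\V$-categories with cofibrant morphism objects it is the usual tensor product.

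\item[(K2)] The fiber of $\Map_\K(\Sigma M,C)\to\Map_\K([0],C)^2$ at $(x,y)$ is $\Map_{\V_\infty}(M,C(x,y))$. The morphism $e$ is an epimorphism in $\K$, and an arrow of $C$ factors through $e$ if and only if it is invertible in $\pi_0C$.

\item[(K3)] For $S\subset\ob C$, the inclusion of the full subcategory $C_S\to C$ is a monomorphism in $\K$. A morphism $A\to C$ factors through it if and only if it sends $\ob A$ into $S$.

\item[(K4)] For any small poset $J$, the canonical functor $\Ho(\Cat(\V)^J)\to\h\Fun(J,\K)$ is an equivalence. This follows from \cite[Proposition 1.3.4.25]{HA}, since $\Cat(\V)$ is combinatorial.

\item[(K5)] Let $M\to M'$ be a cofibration between cofibrant objects, and let $\Sigma M\to C$ be a $\V$-functor to a cofibrant $\V$-category sending $0,1$ to objects $a,b$ with $C(b,a)=\varnothing$. The push-out of $C$ along $\Sigma M\to\Sigma M'$ is obtained by replacing each $C(x,y)$ with its push-out along $C(b,y)\otimes(M\to M')\otimes C(x,a)$. Indeed, the filtration in \cite[\S5]{Mur} stops after one step. In particular, $\langle M_1,\dots,M_n\rangle=\Sigma M_1\amalg_{[0]}\cdots\amalg_{[0]}\Sigma M_n$ in $\K$.
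\end{enumerate}

By (K3), the legs of any colimit cocone in $\K$ are jointly surjective on $\ob$.

Given $T\subset\arr C$, let $C\to C[T^{-1}]$ be the push-out in $\K$ of $\coprod_T[1]\to C$ along $\coprod_Te$. By (K2) it is an epimorphism in $\K$, and a morphism $C\to D$ factors through it if and only if it inverts the arrows in $T$. We call such morphisms, and those isomorphic to them in $\HH$, \emph{localizations}. We say that $T$ is \emph{saturated} if it contains all arrows inverted in $C[T^{-1}]$. Full subcategories and localizations are characterized by universal properties in the ordinary category $\HH$.

\section{Grothendieck constructions and reflections}\label{refl}

In this section we produce the localizations that we will use.

Let $J$ be a small poset and $Y\colon J\to\Cat(\V)$ a diagram, with structure functors $Y_{ij}\colon Y_i\to Y_j$. Its \emph{Grothendieck construction} $\Gr Y$ has as objects the pairs $(i,x)$ with $i\in J$ and $x$ an object of $Y_i$. The morphism object from $(i,x)$ to $(j,y)$ is $Y_j(Y_{ij}x,y)$ if $i\leq j$, and $\varnothing$ otherwise. This construction preserves DK-equivalences, so by (K4) it defines a functor $\h\Fun(J,\K)\to\HH$. We denote by $\Gr_jY$ the full subcategory spanned by the $(i,x)$ with $i\leq j$. There are $\V$-functors
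\begin{equation}\label{rj}
r_j\colon\Gr_jY\longrightarrow Y_j,\qquad(i,x)\mapsto Y_{ij}x,
\end{equation}
natural in $j$ and $Y$. If $Y$ is constant with value $C$ there is a natural projection $\Gr Y\to C$. If moreover $J=\{0<1\}$, then $\Gr Y=C\otimes[1]$. We call its arrows $(0,x)\to(1,x)$ given by identities \emph{vertical}.

\begin{lem}\label{cyl}
The projection $C\otimes[1]\to C$ is the localization at the vertical arrows.
\end{lem}

\begin{proof}
The class of those $C$ for which this holds is closed under colimits in $\K$, since $-\otimes[1]$ preserves colimits and every object of a colimit comes from one of the terms. It contains $[0]$. By (K1) we only have to consider $C=\Sigma M$.

Let $Q$ be the free $\V$-category on the four sides of the square $\Sigma M\otimes[1]$. Its diagonal morphism object is $M\amalg M$. By (K5), $\Sigma M\otimes[1]$ is the push-out in $\K$ of the diagonal $\Sigma(M\amalg M)\to Q$ along the codiagonal $\Sigma(M\amalg M)\to\Sigma M$. The localization of $Q$ at its two vertical arrows is $\Sigma M\amalg_{[0]\amalg[0]}\Sigma M=\Sigma(M\amalg M)$, and the diagonal maps isomorphically onto it. Hence the localization of $\Sigma M\otimes[1]$ is $\Sigma M$.
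\end{proof}

\begin{defn}
A morphism $r\colon E\to X$ in $\HH$ is a \emph{reflection onto} $B\subset\ob E$ if its restriction $E_B\to X$ is an isomorphism in $\HH$, and $r$ induces weak equivalences $E(a,b)\to X(ra,rb)$ for all $a\in\ob E$ and $b\in B$.
\end{defn}

For instance, \eqref{rj} is a reflection onto the set of objects of the form $(j,x)$.

\begin{prop}\label{reflloc}
Any reflection $r\colon E\to X$ is a localization. So is its composite with any localization of $X$.
\end{prop}

\begin{proof}
Represent $r$ by a $\V$-functor, regard it as a diagram indexed by $\{0<1\}$, and let $R$ be its Grothendieck construction. There is a $\V$-functor $E\otimes[1]\to R$ which is the identity over $0$ and $r$ over $1$. Let $E'\subset E\otimes[1]$ be the full subcategory spanned by the objects $(0,a)$ and $(1,b)$ with $b\in B$. The hypothesis says that $E'\to R$ is a DK-equivalence. Consider the following morphism in $\HH$, where the last arrow is the projection,
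$$g\colon E\otimes[1]\longrightarrow R\cong E'\longrightarrow E.$$
It restricts to the identity over $0$ and to $sr$ over $1$, where $s\colon X\cong E_B\to E$. Moreover, $rg$ factors through the projection $E\otimes[1]\to E$, so it inverts the vertical arrows.

Let $\ell\colon E\to L$ be the localization at the arrows inverted by $r$, and write $r=\bar r\ell$. Then $\ell g$ inverts the vertical arrows, so $\ell=\ell sr$ by Lemma \ref{cyl}. Since $\ell$ is an epimorphism, $\ell s\bar r=\id$. We also have $\bar r\ell s=rs=\id$, so $\bar r$ is an isomorphism. The last claim follows because any arrow of $X$ lifts to $E$ along $s$.
\end{proof}

\section{Full subcategories in an arbitrary model}\label{full}

From now until the end of Section \ref{proof} we fix $\M$ and $F$ as in Theorem \ref{main}, and we use $F$ to identify $\h\M$ with $\HH$. Thus objects of $\M$ are $\V$-categories, and $\M$ and $\K$ have the same homotopy classes of morphisms. Equalities between morphisms are meant in $\HH$, and $\Map$ with no subscript denotes mapping spaces in $\M$.

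We do not know yet that $\M$ and $\K$ have the same push-outs. What we can use is that a push-out in either of them is a \emph{weak} push-out in $\HH$: any two morphisms which agree in $\HH$ on the common source extend to it, maybe not uniquely. The same holds for pull-backs.

We write $K\cdot A$ for the tensor in $\M$ of an object $A$ with a space $K$. Thus $\HH(K\cdot A,X)$ is the set of free homotopy classes of maps $K\to\Map(A,X)$.

\begin{lem}\label{coH}
Let $K$ be a wedge of a set of spheres of dimension $n\geq1$. The morphism $i\colon A\to K\cdot A$ induced by the base point is surjective on $\ob$.
\end{lem}

\begin{proof}
Put $T=K\cdot A$ and let $p\colon T\to A$ be the projection, so $pi=\id$. The object $T_2=(K\vee K)\cdot A$ is the push-out of $T\leftarrow A\to T$ in $\M$. Let $j_1,j_2\colon T\to T_2$ be its legs, and let $\nu\colon T\to T_2$ be induced by the pinch map. Let $Q$ be the push-out of $T\leftarrow A\to T$ in $\K$, with legs $q_1,q_2$. By the weak universal properties, there are morphisms $u\colon T_2\to Q$ and $v_1,v_2\colon Q\to T$ such that
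$$uj_k=q_k,\qquad v_kq_k=\id,\qquad v_1q_2=v_2q_1=ip.$$

We claim that $v_ku\nu=\id$. The morphism $v_1u$ corresponds to a map $g\colon K\vee K\to\Map(A,T)$. Its restriction to the second summand corresponds to $ip$, so it is freely null-homotopic, and hence null-homotopic as a based map. Therefore the composite of $g$ with the pinch map is homotopic to the restriction of $g$ to the first summand. This means that $v_1u\nu=v_1uj_1=\id$. The case $k=2$ is symmetric.

Let $y\in\ob T$. The legs $q_1,q_2$ are jointly surjective on $\ob$, so we may assume by symmetry that $u\nu y=q_2y'$ for some $y'\in\ob T$. Then $y=v_1u\nu y=ipy'$.
\end{proof}

\begin{prop}\label{mono}
The inclusion $m\colon C_S\to C$ of a full subcategory is a monomorphism in $\M$.
\end{prop}

\begin{proof}
Consider $m_*\colon\Map(A,C_S)\to\Map(A,C)$. Since $m$ is a monomorphism in $\HH$, $m_*$ is injective on free homotopy classes of maps from any space. In particular, it is injective on $\pi_0$ and on all homotopy groups.

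Fix $f\colon A\to C_S$ and $n\geq1$. Let $K$ be a wedge of $n$-spheres indexed by the group $\pi=\pi_n(\Map(A,C),mf)$, and let $g\colon K\to\Map(A,C)$ be the tautological map. By Lemma \ref{coH}, the corresponding morphism $K\cdot A\to C$ sends all objects into $S$, so it factors through $m$. Hence $g$ is freely homotopic to $m_*g'$ for some $g'$, which we can take to be based at $f$. This says that a single element of the fundamental group carries the image of $\pi_n(m_*)$ onto the whole of $\pi$. It acts by an automorphism, so $\pi_n(m_*)$ is surjective.
\end{proof}

The use of large wedges to test surjectivity by means of free homotopy classes is known, compare \cite{AC}.

\section{Localizations in an arbitrary model}\label{loc}

Here we prove that localizations are epimorphisms in $\M$. The key step is a version of the classical argument showing that a category object in groups is a groupoid \cite{BS}. We write $X^{S^n}$ for the cotensor in $\M$, and we lift $e$ to $\M$.

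\begin{lem}\label{conservative}
For $n\geq1$, an arrow of $X^{S^n}$ is invertible if its image under the evaluation $X^{S^n}\to X$ is.
\end{lem}

\begin{proof}
Fix a point $x\in\Map([0],X)$. For an object $\epsilon\colon Y\to[0]$ of the slice $\M_{/[0]}$, put
$$\pi(Y)=\pi_n(\Map(Y,X),x\epsilon).$$
This is a contravariant functor from $\h(\M_{/[0]})$ to groups. The final object gives natural homomorphisms $s\colon\pi([0])\to\pi(Y)$. An element of $\pi(Y)$ defines a morphism $Y\to X^{S^n}$ in $\HH$ lying over $x\epsilon$, and all such morphisms arise in this way. Those in the image of $s$ factor through $[0]$.

Lift the projection of $D=[2]$ onto $[0]$ to $\M$. This turns $D$ and its full subcategories $D_{ij}\cong[1]$ and $D_i\cong[0]$ into objects of the slice, and the $D_i$ are final objects. We get restriction homomorphisms $d_{ij}\colon\pi(D)\to\pi(D_{ij})$, and source and target homomorphisms $\partial_0,\partial_1\colon\pi(D_{ij})\to\pi([0])$ with $\partial_0s=\partial_1s=\id$.

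Let $\sigma\colon D\to D_{01}$ and $\tau\colon D\to D_{12}$ be the retractions sending $2$ and $0$, respectively, to $1$. They commute with the projections in $\HH$, so they can be lifted to the slice. We choose any lifts. The restrictions of $\sigma$ to $D_{01}$ and $D_{02}$, and of $\tau$ to $D_{02}$, are equivalences preserving the source and the target. The restriction of $\tau$ to $D_{01}$ factors through $D_1$. Morphisms to a final object are unique, hence $d_{01}\sigma^*$, $d_{02}\sigma^*$ and $d_{02}\tau^*$ are isomorphisms which commute with $\partial_0$ and $\partial_1$, and $d_{01}\tau^*=s\partial_0$.

Let $\varphi\in\pi(D_{01})$, $y=\partial_0\varphi$ and $z=\partial_1\varphi$. Take $\varphi'$ with $d_{01}\sigma^*\varphi'=\varphi$ and put $\chi=d_{02}\sigma^*\varphi'$, so $\partial_0\chi=y$. Take $\psi\in\pi(D_{12})$ with
$$d_{02}\tau^*\psi=s(z)\chi^{-1}s(y).$$
Then $\partial_0\psi=z$. The element $\omega=\sigma^*\varphi'\cdot s(z)^{-1}\cdot\tau^*\psi$ of $\pi(D)$ satisfies
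$$d_{01}\omega=\varphi,\qquad d_{02}\omega=s(y).$$

An invertible arrow of $X$ is of the form $xe$. We have therefore shown that any arrow $\varphi$ of $X^{S^n}$ lying over an invertible arrow is the first edge of a commutative triangle $[2]\to X^{S^n}$ whose long edge is invertible. Thus $\varphi$ has a left inverse in $\pi_0(X^{S^n})$. This left inverse also lies over an invertible arrow, so it has a left inverse too, and $\varphi$ is invertible.
\end{proof}

\begin{prop}\label{epi}
The morphism $e\colon[1]\to[0]$ is an epimorphism in $\M$, and so is any localization.
\end{prop}

\begin{proof}
The inclusion $i_0\colon[0]\to[1]$ of the source is a section of $e$. Hence the map $e^*\colon\Map([0],X)\to\Map([1],X)$ is injective on $\pi_0$ and has the retraction $i_0^*$. It is enough to see that $i_0^*$ is injective on $\pi_n(\Map([1],X),xe)$ for all $x$ and $n\geq1$. An element $\varphi$ in the kernel defines an arrow of $X^{S^n}$, which is invertible by Lemma \ref{conservative}. Therefore $\varphi=\varphi i_0e$ in $\HH$. Since $\varphi i_0$ is null-homotopic, $\varphi$ is freely null-homotopic, so it is trivial.

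Given $T\subset\arr C$, the push-out of $\coprod_T[1]\to C$ along $\coprod_Te$ in $\M$ is now an epimorphism in $\M$. A morphism factors through it if and only if it inverts $T$. It has the same universal property in $\HH$ as $C\to C[T^{-1}]$, so they are isomorphic.
\end{proof}

\section{Morphism objects in an arbitrary model}\label{homs}

In this section we show that $\M$ can detect whether a functor is a weak equivalence on a given morphism object.

For each cofibrant $L$ in $\V$, we lift the two objects $[0]\to\Sigma L$ to $\M$. Given points $x,y\in\Map([0],X)$, we denote by
$$\Hom_L(X;x,y)$$
the fiber of $\Map(\Sigma L,X)\to\Map([0],X)^2$ at $(x,y)$. A morphism $f\colon X\to Y$ in $\M$ induces a map
\begin{equation}\label{fstar}
f_*\colon\Hom_L(X;x,y)\longrightarrow\Hom_L(Y;fx,fy).
\end{equation}
Up to equivalence, this map only depends on the classes of $f$, $x$ and $y$ in $\HH$. It is an equivalence if $f$ is fully faithful, by Proposition \ref{mono} and (K3).

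We need an auxiliary construction. Let $X$ be a cofibrant $\V$-category with two chosen objects $x,y$, and put $M=X(x,y)$, which is cofibrant \cite[Remark 10.3]{Mur}. We enlarge $X$ to a $\V$-category $X^+$ with two new objects $x',y'$ and
$$X^+(x',z)=X(x,z),\qquad X^+(z,y')=X(z,y),\qquad X^+(x',y')=M,$$
for $z$ in $X$. The new objects have endomorphism object $\unit$, and the remaining new morphism objects are $\varnothing$. The identities of $x$ and $y$ define arrows $a\colon x'\to x$ and $b\colon y\to y'$. The inclusion $i\colon X\to X^+$ has an obvious retraction $r$, which inverts $a$ and $b$. The full subcategory spanned by $x',y'$ is $j\colon\Sigma M\to X^+$, and
$$c=rj\colon\Sigma M\longrightarrow X$$
is the canonical $\V$-functor. For $X=\Sigma L$ with its two objects, $X^+=\langle\unit,L,\unit\rangle$ and $c$ is the identity. In this case $r$ is the localization at $a$ and $b$, by (K5).

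\begin{lem}\label{compose}
Let $a,b\in\Map([1],X)$ go from $w$ to $x$ and from $y$ to $z$, respectively. There is a map
$$(a,b)_\#\colon\Hom_L(X;x,y)\longrightarrow\Hom_L(X;w,z),$$
natural with respect to morphisms $X\to Y$ in $\M$, which is an equivalence if $a$ and $b$ are invertible.
\end{lem}

\begin{proof}
Let $P$ be the colimit in $\M$ of the diagram
$$[1]\longleftarrow[0]\longrightarrow\Sigma L\longleftarrow[0]\longrightarrow[1]$$
which glues the target of the first arrow to $0$ and the source of the last one to $1$. Its colimit in $\K$ is $(\Sigma L)^+$, so there is a morphism $(\Sigma L)^+\to P$ in $\HH$ compatible with the three legs. Let $k\colon\Sigma L\to P$ be its composite with $j$. We lift $k$ to $\M$, and we choose paths from the images of $0$ and $1$ to the two outer objects of $P$. Now $a$, $b$ and a point of $\Hom_L(X;x,y)$ define a morphism $P\to X$, and we restrict it along $k$. This defines $(a,b)_\#$. It is natural in $X$ and continuous in $a$ and $b$.

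By Proposition \ref{epi}, the space of invertible arrows with target $x$ is contractible, and so is the space of those with source $y$. For the last claim we may therefore assume that $a=xe$ and $b=ye$. Then $(a,b)_\#$ is precomposition with $qk$, where $q\colon P\to\Sigma L$ collapses both copies of $[1]$ by means of $e$. The composite $(\Sigma L)^+\to P\to\Sigma L$ inverts the two outer arrows and is the identity on the middle copy of $\Sigma L$, so it is $r$. Hence $qk=rj=\id$ in $\HH$, and precomposition with it is an equivalence.
\end{proof}

\begin{prop}\label{homwise}
A morphism $f\colon X\to Y$ in $\M$ induces a weak equivalence $X(x,y)\to Y(fx,fy)$ if and only if \eqref{fstar} is an equivalence for all $L$.
\end{prop}

\begin{proof}
Let us first show that $c\colon Z=\Sigma M\to X$ induces equivalences
$$c_*\colon\Hom_L(Z;0,1)\longrightarrow\Hom_L(X;x,y).$$
The functor $c$ extends to $c^+\colon Z^+\to X^+$, which preserves $a$ and $b$ and satisfies $c^+i=ic$ and $c^+j=j$. We lift the first of these equalities to a commutative square in $\M$. We lift the arrows $a,b$ of $Z^+$ to $\M$, and take their images under $c^+$ as lifts of the arrows $a,b$ of $X^+$. Consider
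$$t_X=(a,b)_\#\,i_*\colon\Hom_L(X;x,y)\longrightarrow\Hom_L(X^+;x',y'),$$
and similarly $t_Z$. By naturality, $t_Xc_*\simeq c^+_*t_Z$.

The composite $r_*t_X$ is an equivalence by Lemma \ref{compose}, since $ri=\id$ and $r$ inverts $a$ and $b$. Hence $r_*$ has a right inverse. The map $j_*$ is an equivalence and $c=rj$, so $c_*$ has a right inverse.

For $Z$ we have $rj=\id$. In this case $r_*$ is an equivalence, and therefore so is $t_Z$. The map $c^+_*$ is an equivalence at $(x',y')$ because $c^+j=j$. Hence $t_Xc_*$ is an equivalence and $c_*$ also has a left inverse.

In general, let $g\colon M\to M'$ be the map $X(x,y)\to Y(fx,fy)$. We have $fc=c\,\Sigma g$ in $\HH$. By the previous case, \eqref{fstar} is an equivalence if and only if $(\Sigma g)_*$ is. This holds for all $L$ if $g$ is a weak equivalence. Conversely, $\Hom_L$ is the functor corepresented by $\Sigma L$ on the $\infty$-category of objects of $\M$ under $[0]\amalg[0]$. If $(\Sigma g)_*$ is an equivalence for $L=M$ and $L=M'$, then $\Sigma g$ is invertible by Yoneda's lemma, so $g$ is a weak equivalence.
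\end{proof}

\begin{cor}\label{reflpb}
Consider a morphism in $\M$ from a diagram $E_1\to E_0\leftarrow E_2$ to a diagram $X_1\to X_0\leftarrow X_2$. Suppose that its components $r_k\colon E_k\to X_k$ are reflections onto sets $B_k$, and that $B_1$ and $B_2$ are sent into $B_0$. Then the induced morphism $r\colon E\to X$ between the pull-backs in $\M$ is a reflection. An arrow is inverted by $r$ if and only if its projections are inverted by the $r_k$.
\end{cor}

\begin{proof}
Let $B\subset\ob E$ consist of the objects whose projections lie in the $B_k$. By Proposition \ref{mono}, $E_B$ is the pull-back in $\M$ of the $(E_k)_{B_k}$. Hence $E_B\to X$ is an equivalence. If $b\in B$, the map $\Hom_L(E;a,b)\to\Hom_L(X;ra,rb)$ is a pull-back of equivalences by Proposition \ref{homwise}. By the same proposition, $E(a,b)\to X(ra,rb)$ is a weak equivalence. Finally, an arrow of $X$ is invertible if and only if its projections are, because $e$ is an epimorphism in $\M$.
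\end{proof}

\section{Diagrams of subquotients}\label{diag}

We are now in a position to move diagrams from $\K$ to $\M$. Let $J$ be a small poset.

\begin{defn}
A \emph{$J$-presentation} is a $\V$-category $E$ together with subsets $S_j\subset\ob E$ and saturated subsets $T_j\subset\arr E_{S_j}\subset\arr E$, $j\in J$, such that $S_i\subset S_j$ and $T_i\subset T_j$ for $i\leq j$. A \emph{morphism} of $J$-presentations is a morphism in $\HH$ which preserves all these subsets. We denote this category by $\Pres(J)$.
\end{defn}

The category $\Pres(J)$ is defined in terms of $\HH$ alone. Consider now the $\infty$-category whose objects consist of an object $E$ of $\M$ and a diagram
$$E\longleftarrow E_\bullet\longrightarrow X_\bullet$$
in $\Fun(J,\M)$, with constant first term, where each $E_j\to E$ is fully faithful and each $E_j\to X_j$ is a localization. By Propositions \ref{mono} and \ref{epi}, such an object is determined, up to a contractible choice, by a $J$-presentation. The space of morphisms between two of them is the union of those components of $\Map(E,E')$ which are morphisms of presentations. Hence the homotopy category of this $\infty$-category is $\Pres(J)$. Taking the third term, we obtain a functor
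$$\rho_\M\colon\Pres(J)\longrightarrow\h\Fun(J,\M),$$
compatible with restriction along maps of posets. The same construction gives $\rho_\K$. For any $P$ in $\Pres(J)$, both $\rho_\M P$ and $\rho_\K P$ induce the diagram $j\mapsto E_{S_j}[T_j^{-1}]$ in $\HH$. In particular, a morphism of presentations is inverted by $\rho_\M$ if and only if it is inverted by $\rho_\K$.

We regard $\Gr Y$ as a $J$-presentation, where $S_j$ consists of the objects of $\Gr_jY$ and $T_j$ consists of the arrows inverted by $r_j$. This defines a functor $\Gr\colon\h\Fun(J,\K)\to\Pres(J)$. By Proposition \ref{reflloc}, the morphisms \eqref{rj} give a natural isomorphism $\rho_\K\Gr Y\cong Y$. We define
$$\Theta_J=\rho_\M\Gr\colon\h\Fun(J,\K)\longrightarrow\h\Fun(J,\M).$$
Notice that $\Theta_JY$ and $Y$ induce isomorphic diagrams in $\HH$.

\begin{prop}\label{theta}
There is a natural isomorphism $\Theta_J\rho_\K\cong\rho_\M$. Moreover, $u^*\Theta_JY\cong\Theta_Iu^*Y$ for any map of posets $u\colon I\to J$.
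\end{prop}

\begin{proof}
Let $P=(E,S_j,T_j)$ be a presentation and let $E\leftarrow E_\bullet\to X_\bullet$ be the corresponding diagram in $\Fun(J,\K)$, so $X_\bullet=\rho_\K P$. We define a presentation $\tilde P$ on $\Gr E_\bullet$. Its $j^{\text{th}}$ set of objects is that of $\Gr_jE_\bullet$, and its $j^{\text{th}}$ set of arrows consists of those inverted by $\Gr_jE_\bullet\to E_j\to X_j$. This composite is a localization by Proposition \ref{reflloc}.

The morphisms $E\leftarrow E_\bullet\to X_\bullet$, together with the projection from the Grothendieck construction of a constant diagram, induce natural morphisms of presentations
$$P\longleftarrow\tilde P\longrightarrow\Gr\rho_\K P.$$
Both induce the identity of $X_j$ on $j^{\text{th}}$ subquotients, so they are inverted by $\rho_\M$. This proves the first claim. For the second one, let $P$ be the $I$-presentation obtained from $\Gr Y$ by reindexing along $u$. Then
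$$u^*\Theta_JY\cong\rho_\M P\cong\Theta_I\rho_\K P\cong\Theta_Iu^*Y.\qedhere$$
\end{proof}

\section{Pull-backs}\label{pull}

Nothing we have said so far prevents $\M$ from having more homotopies than $\K$. The following result will rule this out. Let $\square$ be the square poset, with minimum $\bot$, and let $\Lambda=\square\setminus\{\bot\}$.

\begin{prop}\label{pb}
If $Y\colon\square\to\K$ is a pull-back square, then so is $\Theta_\square Y$.
\end{prop}

\begin{proof}
For $k\in\Lambda$, let $Y^k\colon\square\to\K$ be the square $j\mapsto Y(j\vee k)$. These squares form a $\Lambda$-diagram under $Y$. Applying $\Gr$, we obtain a $\Lambda$-diagram of presentations $E^k$ under $\Gr Y$. The category $\Lambda$ is free, so we can lift the diagram of the $E^k$ to $\M$. By Section \ref{diag}, we then have diagrams
$$E^k\longleftarrow E^k_\bullet\longrightarrow X^k_\bullet$$
in $\Fun(\square,\M)$, functorial in $k\in\Lambda$, where $E^k_j\to X^k_j$ is isomorphic in $\HH$ to the reflection $r_j\colon\Gr_jY^k\to Y(j\vee k)$. Let
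$$E\longleftarrow E_\bullet\longrightarrow X_\bullet$$
be their limit over $\Lambda$ in $\M$.

By Proposition \ref{mono}, $E_j$ is the full subcategory of $E$ spanned by the objects whose projections lie in the $E^k_j$. By Corollary \ref{reflpb}, $E_j\to X_j$ is a reflection, hence a localization. We thus get a presentation $P$ on $E$ with $\rho_\M P=X_\bullet$. Each square $X^k_\bullet$ has two parallel sides which are equivalences, so it is a pull-back. Therefore their limit $X_\bullet$ is a pull-back square in $\M$.

Since $E$ is a weak pull-back in $\HH$, there is a morphism $f\colon\Gr Y\to E$ over the $E^k$. It is a morphism of presentations, by the last claim in Corollary \ref{reflpb}. For $j\in\Lambda$ the projection $X_j\to X^j_j=Y(j)$ is an equivalence. Indeed, in the diagram $k\mapsto Y(j\vee k)$, one leg is invertible and $Y(j)$ is the source of the other leg. The composite of this projection with the morphism $Y(j)\to X_j$ induced by $f$ is the identity. Hence
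$$\rho_\K f\colon Y\longrightarrow\rho_\K P$$
is invertible at each $j\in\Lambda$.

The square $Y$ is a pull-back in $\K$, so there is $g\colon\rho_\K P\to Y$ in $\h\Fun(\square,\K)$ with $g\circ\rho_\K f=\id$. Now $\Theta_\square(\rho_\K f\circ g)$ is an endomorphism of $\Theta_\square\rho_\K P\cong X_\bullet$ which is invertible on $\Lambda$. Since $X_\bullet$ is a pull-back in $\M$, this endomorphism is invertible. Therefore $\Theta_\square\rho_\K f$ has both a left and a right inverse, and $\Theta_\square Y\cong X_\bullet$.
\end{proof}

\section{The rigidity theorem}\label{proof}

In this section we prove Theorem \ref{main}. We use two general results on $\infty$-categories.

A map of simplicial sets is \emph{universally localizing} if all its base changes are localizations. These maps are closed under composition, and any simplicial set receives a universally localizing map from the nerve of a poset \cite[\S6.3.6 and Theorem 6.3.7.1]{Ker}. Hence, given a universally localizing $\ell\colon A\to\mathcal C$ and any $Y\colon I\to\mathcal C$, with $A$ and $I$ posets, we can apply this to $A\times_{\mathcal C}I$ and obtain maps of posets
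\begin{equation}\label{span}
A\stackrel{u}\longleftarrow A'\stackrel{v}\longrightarrow I,\qquad\ell u=Yv,
\end{equation}
where $v$ is a localization. Recall that restriction along a localization is fully faithful on functor $\infty$-categories.

The second result says that a functor between $\infty$-categories with finite limits is an equivalence if it preserves finite limits and induces an equivalence of homotopy categories \cite[\S7.6]{Cis}.

\begin{prop}\label{small}
Let $\K_1\subset\K$ be a small full subcategory. Up to natural equivalence, there is a unique functor $\Psi_1\colon\K_1\to\M$ such that $\Psi_1Y\cong\Theta_IY$ for any small poset $I$ and any $Y\colon I\to\K_1$. It is fully faithful, and $\h\Psi_1$ is isomorphic to the restriction of $F$.
\end{prop}

\begin{proof}
Choose a universally localizing $\ell\colon A\to\K_1$ with $A$ a small poset. The diagrams $\Theta_A\ell$ and $\ell$ agree in $\HH$, so they invert the same morphisms. Hence $\Theta_A\ell\cong\Psi_1\ell$ for an essentially unique $\Psi_1$. The category $\h\K_1$ is the ordinary localization of $A$, so $\h\Psi_1$ is isomorphic to the restriction of $F$. Given $Y$, take $u$ and $v$ as in \eqref{span}. By Proposition \ref{theta},
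$$(\Psi_1Y)v=\Psi_1\ell u\cong(\Theta_A\ell)u\cong\Theta_{A'}(Yv)\cong(\Theta_IY)v.$$
Therefore $\Psi_1Y\cong\Theta_IY$.

By uniqueness, these functors are compatible with restriction. In order to prove full faithfulness we may thus assume that $\K_1$ is closed under finite limits. Then $\Psi_1$ preserves pull-backs by Proposition \ref{pb}. It also preserves the final object, which can be recognized in $\HH$. Let $\M_1\subset\M$ be the full subcategory spanned by its essential image. Any $\Lambda$-diagram in $\M_1$ comes from $\K_1$ up to equivalence, since $\Lambda$ is free and $\h\Psi_1$ is full. Hence $\M_1$ is closed under finite limits, and $\Psi_1\colon\K_1\to\M_1$ is an equivalence by the result recalled above.
\end{proof}

We fix a small dense full subcategory $\K_0\subset\K$, which exists by (K1), and a universally localizing $\ell_0\colon A_0\to\K_0$. Let $\HH_*\subset\HH$ be the full subcategory spanned by $[0]$, $[1]$ and $\Gr\ell_0$. The next lemma will allow us to glue natural isomorphisms.

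\begin{lem}\label{glue}
For any small full subcategory $\HH_1\subset\HH$ there is a small full subcategory $\HH_2\supset\HH_1\cup\HH_*$ with the following property. A natural automorphism $\theta$ of the identity functor of $\HH_2$ which is trivial on $\HH_*$ is trivial on $\HH_1$.
\end{lem}

\begin{proof}
We can suppose that $\HH_1=\h\K_1$ with $\K_1\supset\K_0$. Choose a universally localizing $\ell_1\colon A_1\to\K_1$ and maps of posets $u\colon A'\to A_1$, $v\colon A'\to A_0$ as in \eqref{span}. Then $\ell'=\ell_1u=\ell_0v$ is a localization $A'\to\K_0$. Let $\HH_2$ contain $\HH_1$, $\HH_*$, and all full subcategories of $\Gr\ell_0$, $\Gr\ell_1$ and $\Gr\ell'$.

Let $Y$ be any of these three diagrams. Since $\theta$ is trivial on $[0]$ and $[1]$, its component at $\Gr Y$ fixes all objects and arrows. It is therefore an automorphism of presentations, and it induces an automorphism $\theta_Y$ of $Y\cong\rho_\K\Gr Y$. The components of $\theta_Y$ are those of $\theta$, by naturality with respect to $\Gr Y\leftarrow\Gr_jY\to Y_j$. Naturality with respect to $\Gr\ell_1\leftarrow\Gr\ell'\to\Gr\ell_0$ gives
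$$u^*\theta_{\ell_1}=\theta_{\ell'}=v^*\theta_{\ell_0}=\id.$$
Thus $\theta_{\ell_1}$, regarded as an automorphism of the inclusion $\K_1\to\K$, is trivial on $\K_0$. This inclusion is the left Kan extension of its restriction to $\K_0$, so $\theta_{\ell_1}$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Psi_0\colon\K_0\to\M$ be given by Proposition \ref{small} and let $\Phi\colon\K\to\M$ be its left Kan extension, which exists since $\M$ is cocomplete.

Given a small $\K_1\supset\K_0$, choose a small $\K_2\supset\K_1$ such that the essential image $\M_2$ of $\Psi_2$ contains $\Phi(\K_1)$. Any $X$ in $\K_1$ is the colimit in $\K_2$ of the objects of $\K_0$ over it. Hence $\Psi_2X$ is the colimit of their images in $\M_2$. Their colimit in $\M$ is $\Phi X$, which lies in $\M_2$. Therefore the canonical map $\Phi X\to\Psi_2X$ is an equivalence, and $\Phi|_{\K_1}\simeq\Psi_1$. This holds for all $\K_1$, so $\Phi$ is an equivalence, and $\h\Phi\cong F$ on each small full subcategory of $\HH$.

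The isomorphisms $\h\Phi\cong F$ on $\HH_*$ form a small set. One of them, say $\theta_*$, extends to every small full subcategory containing $\HH_*$. Otherwise we could choose for each of them a small subcategory to which it does not extend, and there would be no isomorphism on the union. By Lemma \ref{glue}, all extensions of $\theta_*$ to sufficiently large small subcategories agree on any given $\HH_1$. These restrictions glue to a natural isomorphism $\h\Phi\cong F$.

Finally, let $\Phi'$ be any equivalence with $\h\Phi'\cong F$. It sends the diagrams defining $\rho_\K$ to those defining $\rho_\M$, so $\Phi'\ell_0\cong\rho_\M\Gr\ell_0\cong\Psi_0\ell_0$. Hence $\Phi'|_{\K_0}\simeq\Psi_0$. Since $\Phi'$ preserves colimits and $\K_0$ is dense, $\Phi'\simeq\Phi$.
\end{proof}

\section{Recovering the base category}\label{recover}

In this section we prove Theorem \ref{base} and the corollaries. Let $\W$ be another nice category. By Theorem \ref{main}, we only have to classify the equivalences of $\infty$-categories
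$$\Phi\colon\Cat(\V)_\infty\longrightarrow\Cat(\W)_\infty.$$

The object $[0]$ of $\HH$ is not initial, it maps to any non-initial object, and its only endomorphism is the identity. These properties characterize it up to isomorphism. Hence $\Phi[0]\simeq[0]$. A \emph{pointing} of $\Phi$ is a choice of such an equivalence. Pointings form a connected space, since $\ob[0]$ is a singleton. By (K3), $\Phi$ preserves sets of objects and full subcategories. We say that $\Phi$ is \emph{oriented} if there is an equivalence $\Phi[1]\simeq[1]$ preserving each of the two objects.

An element $\delta\in\Dec(\W)$ is the same as an isomorphism class of decompositions $\unit\simeq A\amalg B$ in $\W_\infty$ with $A\otimes B\simeq\varnothing$. The two factors are the images of $A\otimes-$ and $B\otimes-$, and $N\simeq(A\otimes N)\amalg(B\otimes N)$ for all $N$. A category enriched in a product is a pair of enriched categories with the same objects. Replacing the second one with its opposite preserves fully faithful and essentially surjective functors. This defines $\op_\delta$.

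\begin{prop}\label{orient}
There is a unique $\delta\in\Dec(\W)$ such that $\op_\delta\Phi$ is oriented.
\end{prop}

\begin{proof}
Choose a pointing. Call an enriched category $C$ \emph{thin} if it is equipped with two fully faithful and jointly surjective morphisms $0,1\colon[0]\to C$. Put $C_+=C(0,1)$ and $C_-=C(1,0)$, and let $C^\sigma$ be obtained by exchanging $0$ and $1$. Given two of them, let $C*D$ be the full subcategory spanned by the outer objects in the push-out $C\amalg_{[0]}D$ which glues $1\in C$ to $0\in D$. All these notions are preserved by $\Phi$. By (K5),
\begin{equation}\label{star}
\Sigma M*D\simeq\Sigma(M\otimes D_+),\qquad C*\Sigma N\simeq\Sigma(C_+\otimes N).
\end{equation}
In particular, $[1]*D\simeq\Sigma D_+$ and $[1]^\sigma*D\simeq(\Sigma D_-)^\sigma$. The morphism $e$ induces collapse maps from these two objects to $D$, which are the canonical ones. Therefore the following statements hold over $\V$, for all thin $D$:
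\begin{enumerate}
\item $[1]*([1]^\sigma*D)\simeq[0]\amalg[0]$.
\item The collapse map $[1]*([1]*D)\to[1]*D$ is an equivalence, and similarly with $[1]^\sigma$ in place of $[1]$.
\item A morphism of thin categories is an equivalence if both $[1]*-$ and $[1]^\sigma*-$ send it to an equivalence.
\end{enumerate}
They then hold over $\W$ with $U=\Phi[1]$ in place of $[1]$ and $\Phi e$ in place of $e$.

Put $A=U_+$ and $B=U_-$. The functor $\Phi e$ gives maps $\alpha\colon A\to\unit$ and $\beta\colon B\to\unit$. By \eqref{star}, $U*\Sigma N\simeq\Sigma(A\otimes N)$ and $U^\sigma*\Sigma N\simeq\Sigma(B\otimes N)$, and the collapse maps are induced by $\alpha$ and $\beta$. Take $D=\Sigma\unit$ over $\W$. Then (1) says that $A\otimes B\simeq\varnothing$, and (2) says that $\alpha\otimes A$ and $\beta\otimes B$ are equivalences. Hence $(\alpha,\beta)\colon A\amalg B\to\unit$ becomes an equivalence after tensoring with $A$ or with $B$. By (3), applied to $\Sigma(A\amalg B)\to\Sigma\unit$, it is an equivalence. This defines $\delta$.

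If $\delta'$ is given by $\unit\simeq A'\amalg B'$, then
$$(\op_{\delta'}U)_+\simeq(A'\otimes A)\amalg(B'\otimes B),\qquad(\op_{\delta'}U)_-\simeq(A'\otimes B)\amalg(B'\otimes A).$$
The second object is initial if and only if $\delta'=\delta$. In that case the first one is $\unit$, so $\op_\delta U\simeq[1]$.
\end{proof}

We now recall two more facts from \cite{GH}. First, an enriched $\infty$-category with set of objects $S$, not assumed to be complete, is the same as a complete one $C$ together with a map $S\to\Map([0],C)$ which is surjective on components. This is because completion is fully faithful and essentially surjective \cite[\S5.6]{GH}.

Second, let $\Lin(\V)\to\Delta$ be the $\infty$-category of linear categories, with their object sets $\{0,\dots,n\}$, and functors which are monotone on objects. By (K2) and (K5), the space of morphisms $\langle M_1,\dots,M_m\rangle\to C$ over a monotone map $\varphi$ is
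$$\prod_{i=1}^m\Map_{\V_\infty}\big(M_i,C(\varphi(i-1),\varphi(i))\big).$$
Hence restriction to monotone sequences of objects identifies $\Lin(\V)\to\Delta$ with the cartesian fibration classified by the monoidal structure $[n]\mapsto\V_\infty^n$, naturally in $\V_\infty$. In particular, the space $\Eq^\otimes(\V_\infty,\W_\infty)$ of monoidal equivalences is the space of equivalences $\Lin(\V)\simeq\Lin(\W)$ over $\Delta$. By \cite[Theorem 4.5.3]{GH}, enriched $\infty$-categories embed fully faithfully into presheaves on this fibration. In other words, the forgetful functor $\lambda\colon\Lin(\V)\to\Cat(\V)_\infty$ is dense.

\begin{prop}\label{pointed}
The map $G\mapsto G_*$ is an equivalence from $\Eq^\otimes(\V_\infty,\W_\infty)$ to the space $\mathcal E$ of pointed oriented equivalences.
\end{prop}

\begin{proof}
A thin category $D$ is of the form $\Sigma M$ if and only if $[1]^\sigma*D\simeq[0]\amalg[0]$. An oriented equivalence preserves and reflects this condition. It also preserves push-outs, so by (K5) it preserves and reflects linear categories. By the first fact above, a pointed equivalence acts on categories with a prescribed set of objects. Hence it restricts to an equivalence $\Lin(\V)\simeq\Lin(\W)$ over $\Delta$. This defines a map $R\colon\mathcal E\to\Eq^\otimes(\V_\infty,\W_\infty)$ and an equivalence $\Phi\lambda\simeq\lambda R(\Phi)$, natural in $\Phi$, whose component at $[0]$ is the pointing. By the naturality in the second fact, $R(G_*)\simeq G$ naturally in $G$.

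Since $\lambda$ is dense, any equivalence $\Phi$ is the left Kan extension of $\Phi\lambda$. Hence $\Phi\mapsto\Phi\lambda$ is a monomorphism from $\mathcal E$ to the space of functors $\Lin(\V)\to\Cat(\W)_\infty$ equipped with an identification of the image of $[0]$ with $[0]$. This monomorphism factors through $R$, so it takes naturally equivalent values at $\Phi$ and at $R(\Phi)_*$. Therefore $\Phi\simeq R(\Phi)_*$ naturally in $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{base}]
By Theorem \ref{main}, isomorphism classes of equivalences between the homotopy categories correspond to homotopy classes of equivalences $\Phi$. By Proposition \ref{orient}, each of them is the composite of an oriented equivalence and a unique $\op_\delta$. The space of pointings is connected, so homotopy classes of oriented equivalences correspond to components of $\mathcal E$. Now apply Proposition \ref{pointed}.
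\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor1}, \ref{cor2} and \ref{cor3}]
Rigidity is Theorem \ref{main} in all three cases. For the first one we use that categories enriched in $\Theta_{n-1}$-spaces model $(\infty,n)$-categories \cite{Hau}. The automorphism group of this $\infty$-category is $(\mathbb Z/2)^n$ by \cite{BSP}, and Theorem \ref{main} identifies it with that of the homotopy category.

Monoidal equivalences between the $\infty$-categories of modules over two commutative ring spectra correspond to equivalences of the underlying $E_2$-rings \cite[Proposition 7.1.2.6]{HA}. For Eilenberg--MacLane spectra these are just ring isomorphisms. Decompositions correspond to idempotents in $\pi_0$. The remaining claims follow from Theorem \ref{base}. Over a field, the only non-trivial $\op_\delta$ is the usual passage to the opposite category, which commutes with field automorphisms.
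\end{proof}

\begin{rem}
Propositions \ref{orient} and \ref{pointed} describe the whole space of equivalences $\Cat(\V)_\infty\to\Cat(\W)_\infty$, as the base of a fibration with total space $\Dec(\W)\times\Eq^\otimes(\V_\infty,\W_\infty)$ and fiber $\Map([0],[0])$. The fiber is the classifying space of the automorphisms of $\unit$, so it is contractible for cartesian bases. Starting from spaces and arguing by induction on $n$, this recovers the computations of automorphisms in \cite{Toe05} and \cite{BSP}.
\end{rem}

\end{document}
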